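\documentclass[reqno, 12pt, oneside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Ric}{\operatorname{Rc}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The topology of complete asymptotically flat spacetimes]{The topology of complete asymptotically flat spacetimes in dimensions greater than four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which topologies an isolated gravitating system can have without being singular, in all spatial dimensions $n \geq 5$. A closed manifold compactifies an asymptotically flat Cauchy hypersurface of a null geodesically complete spacetime with the dominant energy condition if and only if it is simply connected and admits a metric of positive scalar curvature. The spacetime can be taken to be static and to agree with Schwarzschild outside a world tube. The main step is a surgery theorem for the dominant energy condition of static spacetimes.
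\end{abstract}
\maketitle

\section{Introduction}

We first fix our terminology. Spacetimes are smooth, connected, time-oriented, and of dimension $n+1 \geq 4$. Let $G$ denote the Einstein tensor. The weak energy condition requires that $G(X,X) \geq 0$, the dominant energy condition that $G(X,Y) \geq 0$, and the strong energy condition that $\Ric(X,X) \geq 0$, for all future directed timelike vectors $X, Y$.

\begin{definition} \label{def:AF}
A smooth spacelike Cauchy hypersurface $M$ with induced metric $g$ and second fundamental form $k$ is asymptotically flat if there is a diffeomorphism $x$ from the complement of a compact subset of $M$ onto the complement of a closed ball in $\R^n$ such that
\[
|g_{ij} - \delta_{ij}| + |x| |\partial g_{ij}| + |x|^2 |\partial^2 g_{ij}| + |x| |k_{ij}| \to 0 \quad \text{ as } |x| \to \infty.
\]
For large $\rho$ let $\Omega_\rho := M \setminus \{|x| > \rho\}$. The compactification of $M$ is the closed manifold obtained by attaching the unit disc to $\Omega_\rho$ by means of the map $x/\rho$.
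\end{definition}

Every closed manifold $N$ is the compactification of a Cauchy hypersurface of some vacuum spacetime \cite{Witt:1986, IMP:2003}. Two obstructions are known if the spacetime is required to be free of singularities.

First, D. Gannon \cite{Gannon:1975} and C. W. Lee \cite{Lee:1976} showed that $N$ must be simply connected. When $n = 3$ this leaves only the sphere.

The second obstruction comes from the proof of the positive energy theorem. R. Schoen and S.-T. Yau \cite{Schoen-Yau:1981} used the Jang equation to pass from the dominant energy condition to positivity of scalar curvature, with apparent horizons as the only obstacle. M. Eichmair \cite{Eichmair:2013} carried out this reduction for $3 \leq n < 8$. (The positive energy theorem has since been extended to all dimensions \cite{Brendle-Wang:2026, HKLZ:2026}.) K. Schleich and D. Witt \cite{Schleich-Witt:2010} used the Jang equation to prove a singularity theorem for $n < 8$ when $N$ admits no metric of positive scalar curvature. For related results on initial data sets, see \cite{EGP:2013, ADGP:2018}.

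These arguments retain only a scalar consequence of the energy condition, along a single hypersurface. In a complete spacetime a tensor inequality has to hold at all times, so one might expect further obstructions. The complete examples with non-trivial topology that we know of are special solutions, most prominently the solitons of five-dimensional supergravity \cite{Bena-Warner:2006, BGL:2006, Gibbons-Warner:2014}. Our main result is that there are no further obstructions.

\begin{theorem} \label{thm:main}
Let $N$ be a closed connected manifold of dimension $n \geq 5$. The following are equivalent.
\begin{enumerate}[(a)]
\item $N$ is the compactification of an asymptotically flat Cauchy hypersurface of a null geodesically complete spacetime that satisfies the weak energy condition.
\item $N$ is the compactification of an asymptotically flat Cauchy hypersurface $M = \{t = 0\}$ of a geodesically complete static spacetime $(\R \times M, -V^2 dt^2 + g)$ that satisfies the dominant and the strong energy condition, and that agrees with a Schwarzschild spacetime of positive mass outside a spatially compact set.
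\item $N$ is simply connected and admits a metric of positive scalar curvature.
\item $N$ is simply connected, and it is either not spin or spin with $\alpha(N) = 0$.
\end{enumerate}
\end{theorem}

Here $\alpha : \Omega_n^{\rm spin} \to KO_n$ is the index of the Dirac operator. The equivalence of (c) and (d) is the theorem of M. Gromov and H. B. Lawson \cite{Gromov-Lawson:1980} and S. Stolz \cite{Stolz:1992}. We prove that (a) implies (c) for every $n \geq 3$. This removes the dimension restriction from \cite{Schleich-Witt:2010} and weakens the energy condition. Our proof of this implication is short, because completeness allows us to use a maximal hypersurface in place of the Jang graph. The principal new assertion is that (d) implies (b).

\begin{corollary} \label{cor:examples}
\begin{enumerate}[(i)]
\item Every closed simply connected manifold of dimension $5$, $6$, or $7$ satisfies (b). This includes all exotic $7$-spheres.
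\item If $n \geq 9$ and $n \equiv 1, 2 \pmod 8$, there is an end structure on $\R^n$ such that every spacetime with the weak energy condition that has this asymptotically flat Cauchy hypersurface is null geodesically incomplete.
\item Let $n = 4$. Every connected sum of copies of $\Sp^4$, $\CP^2$, $\overline{\CP^2}$, and $\Sp^2 \times \Sp^2$ satisfies (b). Every manifold that satisfies (a) is homeomorphic to such a sum.
\end{enumerate}
\end{corollary}

To describe the construction, consider a \emph{static pair} $(g, V)$, i.e.\ a Riemannian metric and a smooth positive function on a manifold $M$. Let $R$ be the scalar curvature of $g$ and put
\[
S := V^{-1} \Delta V \quad \text{ and } \quad Q := \Ric - V^{-1} \nabla^2 V + S g.
\]
The Einstein tensor of $-V^2 dt^2 + g$ has energy density $R/2$, no momentum density, and stress tensor $Q - (R/2) g$. Its Ricci curvature in the direction $V^{-1} \partial_t + w$ equals $(1 - |w|^2) S + Q(w,w)$. The dominant energy condition is therefore equivalent to $0 \leq Q \leq R g$, and the strong energy condition to $Q \geq 0$ and $S \geq 0$. Pairs with $Q \geq 0$ are known as substatic, cf.\ \cite{Borghini-Fogagnolo}.

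\begin{definition}
A static pair is dominant if $0 < Q < R g$ as quadratic forms. It is admissible if it is dominant and $S > 0$.
\end{definition}

Both conditions are open in the $C^2$ topology. They are unaffected if $g$ or $V$ is multiplied by a positive constant.

Let $F$ be $\CP^j$ with $j \geq 2$, or $\HP^2$. Let $c = \dim F$, let $o \in F$, and let $\mathsf{H}$ be the group of isometries of $F$ that fix $o$. It acts on $T_o F = \R^c$. Let $F^\circ$ be the complement of a small open ball about $o$. Suppose that $B \subset M$ is a closed submanifold with normal bundle $P \times_{\mathsf H} \R^c$, where $P$ is a principal $\mathsf H$-bundle. The \emph{blow-up} of $M$ along $B$ is obtained by replacing a tubular neighborhood of $B$ with $P \times_{\mathsf H} F^\circ$.

\begin{theorem}[Surgery] \label{thm:surgery}
Let $(g, V)$ be a dominant pair on an $n$-dimensional manifold $M$. Let $M'$ be obtained from $M$ by surgery on a framed sphere $B = \Sp^b$ with $1 \leq b \leq n-3$, or by a blow-up along a closed submanifold $B$. Then $M'$ carries a dominant pair that agrees with $(g, V)$ outside any prescribed neighborhood of $B$. If $(g, V)$ is admissible, so is the new pair.
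\end{theorem}

\begin{corollary} \label{cor:closed}
A closed simply connected manifold of dimension $n \geq 5$ carries a dominant pair if and only if it admits a metric of positive scalar curvature.
\end{corollary}

Theorem \ref{thm:surgery} is modeled on the surgery theorem for positive scalar curvature \cite{Gromov-Lawson:1980, Schoen-Yau:1979}. It does not follow from that construction or from its generalization in \cite{Hoelzel:2016}. Indeed, the lower bound $Q > 0$ reduces to $\Ric > 0$ when $V$ is constant, and this fails in the Gromov--Lawson neck. A surgery theorem for the related Bakry--\'Emery tensor, under geometric assumptions near the sphere, is proved in \cite{Reiser-Tripaldi}. We make no such assumptions, and we have to respect the upper bound $Q < Rg$ as well.

We let $V$ decrease toward $B$ at a rate that is tied to the bending of the neck. The rate is large enough to make $Q$ positive and small enough for the curvature of the normal spheres to dominate $Q$. The resulting region resembles the throat of an extremal charged brane.

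A second difference from the theory of positive scalar curvature is topological. The bound $b \geq 1$ cannot be dropped, in view of the Gannon--Lee theorem. Also, the generators of the bordism groups used in \cite{Gromov-Lawson:1980, Stolz:1992} do not come with asymptotically flat admissible pairs. We produce them by blow-ups. For this we show that they can be chosen to be projective bundles with a section.

We point out two limitations. The matter in (b) is anisotropic and is constrained only by the energy conditions; we make no claim about an equation of state or about dynamical stability. For $n = 4$ we obtain a classification only up to homeomorphism.

\section{Proof that $N$ has positive scalar curvature} \label{sec:obstruction}

{\bf Assumptions:} In this section $n \geq 3$, and the spacetime and $M$ are as in (a) of Theorem \ref{thm:main}. By \cite{Bernal-Sanchez:2006}, the spacetime is a product $\R \times M$ with $M = \{t = 0\}$, spacelike Cauchy level sets of $t$, and $\partial_t$ timelike. By continuity, $\Ric(\ell, \ell) \geq 0$ for all null vectors $\ell$.\\

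Let $\rho$ be large. Put $\Omega = \Omega_\rho$, $\Sigma = \partial \Omega$, and $E = \{|x| \geq \rho\}$. Let $\mathbf n$ be the future unit normal of $M$, let $\nu$ be the outward unit normal of $\Sigma$ in $M$, and let $H$ be the mean curvature of $\Sigma$ with respect to $\nu$. As $\rho \to \infty$, we have that $\rho H \to n-1$, that $\rho \tr_\Sigma k \to 0$, and that $\rho^{-2} g|_\Sigma$ converges in $C^2$ to the round metric. In particular, we may assume that
\begin{equation} \label{eqn:untrapped}
H > |\tr_\Sigma k|.
\end{equation}

The first step is the classical argument of R. Penrose.

\begin{proposition}[Cf. \cite{Penrose:1965, Gannon:1975, Lee:1976, Galloway:1983}] \label{prop:penrose}
$M$ is simply connected, and the domain of dependence of $\Omega$ has compact closure.
\end{proposition}

\begin{proof}
The set $J^+(E)$ is closed, because $E$ is a closed subset of a Cauchy hypersurface. Let $\mathcal H$ be the closed set obtained from $\partial J^+(E)$ by removing $E \setminus \Sigma$. Each point of $\mathcal H$ is reached from $\Sigma$ by a null geodesic with initial velocity $\mathbf n - \nu$ that has no earlier focal point; see \cite[Chapters 10 and 14]{ONeill:1983}. The initial expansion $\tr_\Sigma k - H$ is negative by (\ref{eqn:untrapped}). By the Raychaudhuri equation and completeness, a focal point occurs within a bounded affine distance. Thus $\mathcal H$ is compact.

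The achronal boundary $\partial J^+(E)$ is a topological hypersurface. Its projection to $M$ is injective and hence open. The image is the union of $E$ and the projection of $\mathcal H$, so it is also closed. It follows that $\mathcal H$ is the graph of a continuous function $T^+$ over all of $\Omega$. The past of $E$ gives a function $T^-$ in the same way. The domain of dependence of $\Omega$ is disjoint from $I^\pm(E)$. It is therefore contained in the compact set $\{(t, y) : y \in \Omega,\ T^-(y) \leq t \leq T^+(y)\}$.

This argument did not use that $\Omega$ is compact. It shows that $\Omega$ is the projection of the compact set $\mathcal H$. Since $E$ is simply connected, we can apply it in the universal cover with one lift of $E$ in place of $E$. The complement of this lift then has compact closure, so there is no other lift. Hence the cover is trivial.
\end{proof}

We use the solution of the Dirichlet problem due to R. Bartnik \cite[Section 4]{Bartnik:1984}: \emph{if $\Omega \subset M$ is a smooth compact domain whose domain of dependence has compact closure, then there is a smooth function on $\Omega$ that vanishes on $\partial \Omega$ and whose graph is maximal and spacelike up to the boundary.} The compactness assumption provides the height bound on which the global gradient estimate of \cite[Section 3]{Bartnik:1984} depends.

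\begin{proposition} \label{prop:psc}
$N$ is simply connected and admits a metric of positive scalar curvature.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{prop:penrose}. Let $g'$, $k'$, and $\mathbf n'$ be the metric, the second fundamental form, and the unit normal of the maximal graph over $\Omega$. By the Gauss equation and the weak energy condition,
\[
R_{g'} = 2 G(\mathbf n', \mathbf n') + |k'|^2 \geq 0.
\]
The boundary of the graph is $\Sigma$. Its outward conormal is $\cosh \theta \, \nu + \sinh \theta \, \mathbf n$ for some function $\theta$. By (\ref{eqn:untrapped}), its mean curvature in the graph is
\[
\cosh \theta \, H + \sinh \theta \tr_\Sigma k > 0.
\]
Solve $- \Delta_{g'} w = 1$ with $w|_\Sigma = 0$. For small $\eta > 0$, the metric $\rho^{-2} (1 + \eta w)^{4/(n-2)} g'$ on $\Omega$ has positive scalar curvature and strictly mean convex boundary. The boundary metric is $h_\rho := \rho^{-2} g|_\Sigma$.

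On the hemisphere $\{\vartheta \leq \pi/2\}$ consider the metric
\[
d\vartheta^2 + \sin^2 \vartheta \, g_{\Sp^{n-1}} + \chi(\vartheta) (h_\rho - g_{\Sp^{n-1}}),
\]
where $\chi$ is a fixed function that vanishes near $0$ and equals one near $\pi/2$. For large $\rho$ it has positive scalar curvature. Its boundary is totally geodesic with metric $h_\rho$. The two pieces have isometric boundaries whose mean curvatures have positive sum. Their union $N$ therefore carries a metric of positive scalar curvature, by \cite[Theorem 5]{BMN:2011}.
\end{proof}

\section{Dominant pairs with a conical singularity} \label{sec:cone}

Let $m \geq 2$ and $b \geq 0$. Let $a > 0$ and $\varphi$ be functions of a variable $s$ in an interval $I$. Consider the pair
\begin{equation} \label{eqn:model}
g = ds^2 + a(s)^2 g_{\Sp^m} + g_{\R^b}, \qquad V = e^{\varphi(s)}
\end{equation}
on $I \times \Sp^m \times \R^b$. We use the scale invariant quantities
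\[
u := a', \qquad p := a \varphi', \qquad D := a \frac{d}{ds}.
\]
The eigenvalues of $a^2 \Ric$ on the three factors are $-m Du$, $(m-1)(1-u^2) - Du$, and $0$. Those of $a^2 V^{-1} \nabla^2 V$ are $Dp - pu + p^2$, $pu$, and $0$. Thus $a^2 S = S_0$ and $a^2 R = R_0$, and $a^2 Q$ has the eigenvalues $Q_{\rm rad}$, $Q_{\rm sph}$, and $S_0$ on the three factors, where
\begin{equation} \label{eqn:eigenvalues}
\begin{aligned}
S_0 &= Dp + p^2 + (m-1) p u, \\
Q_{\rm rad} &= m (pu - Du), \\
Q_{\rm sph} &= (m-1)(1 - u^2) - Du - pu + S_0, \\
R_0 &= m (m-1)(1-u^2) - 2m Du.
\end{aligned}
\end{equation}

\begin{lemma} \label{lem:delta}
There is $\delta = \delta(m) \in (0, \frac14]$ with the following properties.
\begin{enumerate}[(i)]
\item If $|u|, |p|, |Du|, |Dp| \leq 2 \delta$, then $Q_{\rm sph} \geq \frac12$, and $Q_{\rm rad}$, $Q_{\rm sph}$, $S_0$ are at most $R_0 - \frac12$.
\item If $0 < u < 1$, $p = 2 \delta (1-u^2)$, and $0 \leq Du \leq \delta u (1-u^2)$, then $Q_{\rm rad}$, $Q_{\rm sph}$, $S_0$ lie between $\delta u (1-u^2)$ and $R_0 - \frac12 (1-u^2)$.
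\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the quantities $Q_{\rm rad}$, $Q_{\rm sph}$, $S_0$, $R_0$ equal $0$, $m-1$, $0$, $m(m-1)$ up to $O(\delta)$. In (ii) the same is true after division by $1-u^2$. Since $m \geq 2$, this gives the upper bounds and the lower bounds for $Q_{\rm sph}$. Finally, in (ii) we have that $Q_{\rm rad} \geq m \delta u (1-u^2)$ and $Dp = - 4 \delta u Du \geq - 4 \delta^2 u (1-u^2)$. Hence $S_0 \geq 2 \delta (1 - 2\delta) u (1-u^2)$.
\end{proof}

We fix this $\delta$. Given $u_0 \in (0, \delta]$, let $p_0 := 2 \delta (1 - u_0^2)$ and $\sigma := p_0/u_0$. The \emph{cone of slope $u_0$} is the pair
\[
g_{\mathcal C} = u_0^{-2} dr^2 + r^2 g_{\Sp^m}, \qquad V_{\mathcal C} = r^\sigma
\]
on $\R^{m+1} \setminus \{0\}$. It has $a = r$, $u = u_0$, and $p = p_0$. By Lemma \ref{lem:delta} (ii), its product with $\R^b$ is admissible.

\begin{proposition} \label{prop:cone}
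Let $(g, V)$ be a dominant pair on $M$. Let $B \subset M$ be a closed submanifold of codimension $m + 1 \geq 3$, let $r$ be the distance from $B$, and let $u_0 \in (0, \delta]$. There is a dominant pair $(\tilde g, \tilde V)$ on $M \setminus B$ that agrees with $(g, V)$ outside any prescribed neighborhood of $B$ and such that
\begin{equation} \label{eqn:conical}
\tilde g = g + (u_0^{-2} - 1) dr^2 \quad \text{ and } \quad \tilde V = {\rm const} \cdot r^\sigma \quad \text{ near } B.
\end{equation}
If $(g, V)$ is admissible, so is $(\tilde g, \tilde V)$.
\end{proposition}

\begin{proof}
Write $g = dr^2 + g_r$ on a small tubular neighborhood $\{r \leq r_0\}$. Let $A$, $H$, $\Ric_r$, and $\nabla_r^2$ denote the second fundamental form, the mean curvature, the intrinsic Ricci tensor, and the intrinsic Hessian of the level sets of $r$. Let $\Pi$ be the orthogonal projection onto the tangent spaces of the normal $m$-spheres, viewed as a symmetric tensor.

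The tensors $\nabla^2 (r^2/2) = dr^2 + r A$ and $dr^2 + \Pi$ extend smoothly across $B$, and they agree along $B$. Together with the Gauss equation, this gives
\begin{equation} \label{eqn:tube}
A = r^{-1} \Pi + O(1), \qquad \Ric_r = (m-1) r^{-2} \Pi + O(r^{-1}), \qquad \nabla_r^2 V = O(r^{-1}).
\end{equation}

Let $u = u(r)$ take values in $[u_0, 1]$. Put $p := 2 \delta (1 - u^2)$ and $D := r u \frac{d}{dr}$. Consider
\[
\tilde g = u^{-2} dr^2 + g_r, \qquad \tilde V = e^{\psi} V, \qquad \psi(r) = - \int_r^{r_0} \frac{p}{r u} \, dr.
\]
The level sets of $r$ keep their metrics. They have unit normal $\tilde \nu = u \partial_r$ and second fundamental form $uA$ with respect to $\tilde g$. For $X, Y$ tangent to them, the Riccati, Codazzi, and Gauss equations give
\begin{align*}
\widetilde{\Ric} (\tilde \nu, \tilde \nu) &= u^2 \Ric(\partial_r, \partial_r) - r^{-1} (Du) H, \\
\widetilde{\Ric} (\tilde \nu, X) &= u \Ric(\partial_r, X), \\
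\widetilde{\Ric} (X, Y) &= u^2 \Ric(X,Y) + (1 - u^2) \Ric_r (X,Y) - r^{-1} (Du) A(X,Y).
\end{align*}
Similarly,
\begin{align*}
\tilde \nabla^2 V (\tilde \nu, \tilde \nu) &= u^2 \nabla^2 V (\partial_r, \partial_r) + r^{-1} (Du) \partial_r V, \\
\tilde \nabla^2 V (\tilde \nu, X) &= u \nabla^2 V (\partial_r, X), \\
\tilde \nabla^2 V (X, Y) &= u^2 \nabla^2 V (X,Y) + (1-u^2) \nabla_r^2 V (X,Y).
\end{align*}
The tensor $e^{-\psi} \tilde \nabla^2 e^\psi$ has normal component $r^{-2} (Dp - pu + p^2)$, tangential part $r^{-1} p u A$, and no mixed part. The remaining term in $\tilde V^{-1} \tilde \nabla^2 \tilde V$ is the symmetrized product of $d\psi$ and $d \log V$, which is $O(p/r)$.

We identify the two metrics on each tangent space by the isometry that takes $\partial_r$ to $\tilde \nu$ and fixes the tangent space of the level set. Put $\omega := (1 - u^2) + |Du|$, and note that $p + |Dp| \leq \omega$. Using (\ref{eqn:tube}), we obtain that
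\begin{equation} \label{eqn:expansion}
\begin{aligned}
\tilde Q &= Q + r^{-2} \left( Q_{\rm rad} \, dr^2 + Q_{\rm sph} \, \Pi + S_0 \, (g - dr^2 - \Pi) \right) + O(\omega/r), \\
\tilde R &= R + r^{-2} R_0 + O(\omega/r), \\
\tilde S &= S + r^{-2} S_0 + O(\omega/r).
\end{aligned}
\end{equation}
Here $Q_{\rm rad}$, $Q_{\rm sph}$, $S_0$, $R_0$ are given by (\ref{eqn:eigenvalues}). The constants in the error terms do not depend on the function $u$.

Wherever $u$ satisfies the hypotheses of Lemma \ref{lem:delta} (ii), we have that $\omega \leq 2(1-u^2)$. We may therefore choose $r_0$ so small, independently of $u$, that at all such points
\begin{equation} \label{eqn:gain}
\tilde Q \geq Q + \kappa g, \qquad \tilde R g - \tilde Q \geq R g - Q + \kappa g, \qquad \tilde S \geq S + \kappa,
\end{equation}
where $\kappa := \frac12 \delta u_0 (1-u^2) r^{-2}$.

Let $\chi : \R \to [0,1]$ be smooth, equal to $0$ on $(-\infty, 0]$ and to $1$ on $[1, \infty)$. For small $\epsilon > 0$ define
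\[
u(r) := \tanh \Big( \operatorname{artanh} u_0 + \delta \int_0^{\log (r/\epsilon)} \chi \Big) \quad \text{ for } r \leq r_0/2.
\]
Then $u = u_0$ for $r \leq \epsilon$, and $0 \leq Du \leq \delta u (1-u^2)$. Thus (\ref{eqn:gain}) holds on $\{r \leq r_0/2\}$. On $[r_0/2, r_0]$ we use a fixed cut-off function to interpolate between this expression and the constant $1$, so that $u = 1$ near $r_0$. On this interval $u \to 1$ smoothly as $\epsilon \searrow 0$, and so $(\tilde g, \tilde V) \to (g, V)$. We fix $\epsilon$ so small that the new pair is dominant there, and admissible if $(g, V)$ is.

On $\{r \leq \epsilon\}$ the metric has the form (\ref{eqn:conical}), and $\tilde V$ is a constant multiple of $r^\sigma V$. It remains to remove the factor $V$. By (\ref{eqn:gain}), the quantities $\tilde Q$, $\tilde R \tilde g - \tilde Q$, and $\tilde S$ are bounded below by a positive multiple of $r^{-2}$ near $B$. For large $L$ put
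\[
w := \chi \big( L^{-1} \log (\epsilon/r) - 1 \big) \log V.
\]
This function vanishes for $r \geq \epsilon e^{-L}$ and equals $\log V$ near $B$. We have that
\[
|\tilde \nabla \log \tilde V| \leq C r^{-1}, \qquad r |\tilde \nabla w| + r^2 |\tilde \nabla^2 w| \leq C (r + L^{-1}).
\]
Replacing $\tilde V$ by $e^{-w} \tilde V$ thus changes $\tilde Q$ and $\tilde S$ by at most $C (e^{-L} + L^{-1}) r^{-2}$. For large $L$ this preserves all inequalities.
\end{proof}

\section{Filling in the cone} \label{sec:filling}

{\bf Assumptions:} In this section $B$ is connected, has dimension $b$ and codimension $c = m+1$, and $(\tilde g, \tilde V)$ is as in Proposition \ref{prop:cone}. We write $h := g|_B$, and we identify a neighborhood of $B$ with a neighborhood of the zero section of its normal bundle by the exponential map of $g$.\\

Local coordinates $y$ on $B$ and a local orthonormal frame of the normal bundle give Fermi coordinates $(y, z)$ with $r = |z|$. We fix finitely many such charts that cover $B$. Given $r_1 > 0$, let $\mathcal A_\epsilon := \{\epsilon r_1 \leq r \leq 2 \epsilon r_1\}$. We call metrics $g_\epsilon$ on $\mathcal A_\epsilon$ \emph{asymptotically conical} if, after the substitution $y = y_0 + \epsilon Y$ and $z = \epsilon Z$,
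\[
\epsilon^{-2} g_\epsilon \to h(y_0) + g_{\mathcal C} \quad \text{ in } C^2(\{|Y| \leq 1,\ r_1 \leq |Z| \leq 2 r_1\})
\]
as $\epsilon \searrow 0$, locally uniformly in $y_0$. The smooth metric $g$ equals $h + |dz|^2$ along $B$. By (\ref{eqn:conical}), the restrictions of $\tilde g$ to $\mathcal A_\epsilon$ are therefore asymptotically conical.

\begin{lemma} \label{lem:gluing}
Let $(g_\epsilon, V_\epsilon)$ be admissible pairs on compact manifolds $X_\epsilon$. Suppose that a collar of $\partial X_\epsilon$ is identified with $\mathcal A_\epsilon$ so that $\partial X_\epsilon = \{r = 2 \epsilon r_1\}$. Suppose also that on this collar $g_\epsilon$ is asymptotically conical and $V_\epsilon$ is a constant multiple of $r^\sigma$. For small $\epsilon$, the manifold obtained by gluing $X_\epsilon$ to $M \setminus \{r < \epsilon r_1\}$ along $\mathcal A_\epsilon$ carries a pair that is admissible on $X_\epsilon$ and equal to $(\tilde g, \tilde V)$ elsewhere.
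\end{lemma}

\begin{proof}
Normalize $V_\epsilon$ so that it equals $\tilde V$ on $\mathcal A_\epsilon$. Interpolate between $g_\epsilon$ and $\tilde g$ with a fixed cut-off function of $r/\epsilon$. The resulting metrics are asymptotically conical. The product of the cone with $\R^b$ is admissible, admissibility is open and scale invariant, and $B$ is compact. The assertion follows.
\end{proof}

\begin{proposition} \label{prop:handle}
Theorem \ref{thm:surgery} holds for surgery on a framed sphere $B = \Sp^b$ with $1 \leq b \leq n-3$.
\end{proposition}

\begin{proof}
We may assume that the framing is orthonormal. We take $u_0 = \delta$ and construct pairs on $D^{b+1} \times \Sp^m$ to which Lemma \ref{lem:gluing} applies.

Let $\chi$ be as in the proof of Proposition \ref{prop:cone}. On the disc $\mathbb D = \{s \leq 2\} \subset \R^{b+1}$ consider the metric
\[
g_{\mathbb D} = ds^2 + h_s, \qquad h_s = s^2 \Big( g_{\Sp^b} + \chi \big(1 + L^{-1} \log s\big) (h - g_{\Sp^b}) \Big).
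\]
It is Euclidean for $s \leq s_0 := e^{-L}$, and $h_s = s^2 h$ for $s \geq 1$. We fix $L$ so large that $\partial_s h_s > 0$. Since $b \geq 1$, the level sets of $s$ then have mean curvature $H_{\mathbb D} > 0$.

Choose a smooth function $U : [0, \infty) \to [0, u_0]$ with $0 \leq U' \leq p_0/2$, such that $U(\xi) = p_0 \xi/2$ near $0$ and $U(\xi) = u_0$ for $\xi \geq \log r_1$, where $r_1$ is a large constant. Let $\bar a : \R \to (1, \infty)$ solve
\[
\bar a' = U(\log \bar a), \qquad \bar a(0) = r_1.
\]
Then $\bar a$ is affine with slope $u_0$ on $[0, \infty)$. The function $\bar a - 1$ and its derivatives decay exponentially at $-\infty$. Define
\[
a(s) := \epsilon \, \bar a \Big( \frac{s-1}{\epsilon} \Big) \quad \text{ for } s_0 \leq s \leq s_\epsilon := 1 + \frac{\epsilon r_1}{u_0}.
\]
Put $a := \epsilon$ for $s \leq s_0/2$, and interpolate on $[s_0/2, s_0]$ with a fixed cut-off function. Then $\epsilon \leq a \leq 2 \epsilon r_1$. Let $f$ be a smooth odd function with $f' \geq 0$, $f'(0) > 0$, and $f = 1$ on $[s_0/2, \infty)$. On $X_\epsilon := \{s \leq s_\epsilon\} \times \Sp^m$ we define the smooth pair
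\[
g_\epsilon = g_{\mathbb D} + a^2 g_{\Sp^m}, \qquad V_\epsilon = e^{\varphi(s)}, \qquad \varphi' = p_0 f/a.
\]

First consider the region $s \geq s_0/2$, and define $u$, $p$, $D$ as in Section \ref{sec:cone}. Here $p = p_0$. We have that
\[
0 \leq u \leq u_0 \quad \text{ and } \quad 0 \leq Du = U'(\log \bar a) \, u \leq p_0 u/2,
\]
up to errors on $[s_0/2, s_0]$ that are exponentially small in $1/\epsilon$. Up to such errors, $Q_{\rm rad} \geq 0$ and $S_0 \geq p_0^2$. Also, Lemma \ref{lem:delta} (i) applies.

The curvature of $g_{\mathbb D}$ and the second fundamental forms of its level sets are bounded on this region. By the warped product formulas, $a^2 Q$, $a^2 R$, and $a^2 S$ differ from the values (\ref{eqn:eigenvalues}) by $O(\epsilon)$, with the level sets of $\mathbb D$ in place of $\R^b$. For small $\epsilon$ it follows that $Q < R g_\epsilon$, that $S > 0$, and that $Q$ is bounded below by a positive multiple of $\epsilon^{-2}$ on the orthogonal complement of $\partial_s$. The remaining components are, exactly,
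\begin{align*}
Q(\partial_s, \partial_s) &= a^{-2} Q_{\rm rad} + a^{-1} p_0 H_{\mathbb D} + \Ric_{\mathbb D} (\partial_s, \partial_s), \\
Q(\partial_s, Y) &= \Ric_{\mathbb D} (\partial_s, Y)
\end{align*}
for $Y$ tangent to a level set in $\mathbb D$. The mixed components with $\Sp^m$ vanish. Thus $Q(\partial_s, \partial_s)$ is bounded below by a positive multiple of $\epsilon^{-1}$, while the mixed components are bounded. Hence $Q > 0$ for small $\epsilon$.

The region $s \leq s_0/2$ is the product of a Euclidean ball and a round sphere of radius $\epsilon$. With $\kappa := p_0/\epsilon$, we have that $S = \kappa f' + b \kappa f/s + \kappa^2 f^2 > 0$. The eigenvalues of $Q$ are
\[
b \kappa f/s, \qquad \kappa f' + (b-1) \kappa f/s + \kappa^2 f^2, \qquad (m-1) \epsilon^{-2} + S.
\]
They are positive, also at $s = 0$. They are at most $(m - 1 + p_0^2) \epsilon^{-2} + O(\epsilon^{-1})$, which is less than $R = m(m-1) \epsilon^{-2}$ for small $\epsilon$. We have shown that $(g_\epsilon, V_\epsilon)$ is admissible.

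On the collar $1 \leq s \leq s_\epsilon$ we use the coordinate $r = a(s) \in [\epsilon r_1, 2 \epsilon r_1]$, and we identify the collar with $\mathcal A_\epsilon$ by means of the framing. There $g_\epsilon = s^2 h + g_{\mathcal C}$ with $s = 1 + (r - \epsilon r_1)/u_0$, and $V_\epsilon$ is a constant multiple of $r^\sigma$. Proposition \ref{prop:cone} and Lemma \ref{lem:gluing} now give the result.
\end{proof}

For blow-ups we need a model for the fiber. Its compact part is a variant of the metrics of positive Ricci curvature with round convex boundary found by G. Perelman \cite{Perelman:1997} and B. Burdick \cite{Burdick:2019}. We give the construction, because we need its equivariance.

\begin{lemma} \label{lem:fiber}
There is an $\mathsf H$-invariant pair $(g_F, V_F)$ on $F \setminus \{o\}$ with the following properties. Its product with $\R^b$ is admissible for every $b$. Outside a compact set, it is equivariantly isomorphic to the part $\{r \geq r_1\}$ of a cone of some slope $u_0 \in (0, \delta]$, up to a constant factor in $V_F$.
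\end{lemma}

\begin{proof}
Write the round metric on the unit sphere of $T_o F$ as $g_v + g_h$ according to the Hopf fibration, which is preserved by $\mathsf H$. The fibers have dimension $q \in \{1, 3\}$, and the base has dimension $\ell = m - q \geq 2$. The manifold $F \setminus \{o\}$ is a vector bundle over the cut locus of $o$, with these Hopf fibers as the unit spheres. On it we consider the $\mathsf H$-invariant metrics
\[
ds^2 + f_1(s)^2 g_v + f_2(s)^2 g_h, \qquad s \geq 0,
\]
where $s = 0$ is the cut locus. They are smooth if $f_1$ is odd near $0$ with $f_1'(0) = 1$, and $f_2$ is even near $0$ and positive. The Ricci tensor is diagonal, with eigenvalues
\begin{align*}
\Ric_s &= - q \frac{f_1''}{f_1} - \ell \frac{f_2''}{f_2}, \\
\Ric_v &= - \frac{f_1''}{f_1} + (q-1) \frac{1 - f_1'^2}{f_1^2} - \ell \frac{f_1' f_2'}{f_1 f_2} + \ell \frac{f_1^2}{f_2^4}, \\
\Ric_h &= - \frac{f_2''}{f_2} - (\ell - 1) \frac{f_2'^2}{f_2^2} - q \frac{f_1' f_2'}{f_1 f_2} + \frac{\ell - 1 + 3q}{f_2^2} - 2 q \frac{f_1^2}{f_2^4}.
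\end{align*}

Let $\eta > 0$ be small. On $[0, 2]$ put
\[
f_0 := 2 \sin (s/2), \qquad f_2 := 1 + \eta (1 - e^{-2 s^2}), \qquad f_1 := \tfrac12 \big( f_0 + f_2 - \theta(f_0 - f_2) \big).
\]
Here $\theta$ is a smooth, even, convex function with $\theta(\xi) = |\xi|$ for $|\xi| \geq 1/50$. Then $f_1 = f_0$ on $[0, 1]$ and $f_1 = f_2$ on $[6/5, 2]$.

On $\{s \leq 1\}$ the Ricci curvature is positive for $\eta = 0$, and hence for small $\eta$. On $[1, 2]$ both $f_0$ and $f_2$ are increasing with negative second derivative. There we have that
\[
f_1'' < 0, \qquad 0 < f_1' \leq 1, \qquad 9/10 \leq f_1 \leq f_2, \qquad f_2 - 1,\ f_2' = O(\eta).
\]
The three formulas show that the Ricci curvature is positive on $[1,2]$ as well. Thus $0 < \Ric < R g$ on $\{s \leq 2\}$.

Put $V_F = e^{\varphi}$ with $\varphi = \zeta s^2$ on this set. Since $f_1$ and $f_2$ are increasing, $\Delta s^2 \geq 2$, and so $S > 0$ for $\zeta > 0$. As $\zeta \searrow 0$, we have that $S \to 0$ and $Q \to \Ric$. In the product with $\R^b$, the additional eigenvalues of $Q$ are equal to $S$. This product is therefore admissible for small $\zeta$.

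On $[6/5, 2]$ the product has the form (\ref{eqn:model}) with $a = f_2$. Here $u > 0 > Du$, and both are $O(\eta)$. Also $p > 0$ and $Dp > 0$, and both are $O(\zeta)$. We extend $u$ to $[2, \infty)$ as a smooth, positive, non-increasing function that equals a constant $u_0 \leq \delta$ for $s \geq 3$, with $|Du| \leq \delta$. This determines $a$, which grows linearly. Since $\int^\infty ds/a = \infty$, we can then extend $p$ as a smooth function with $0 \leq Dp \leq \delta$ that equals $p_0 = 2 \delta (1 - u_0^2)$ for large $s$. This determines $\varphi$.

By (\ref{eqn:eigenvalues}), $Q_{\rm rad} > 0$ and $S_0 > 0$ on $[2, \infty)$. The other inequalities follow from Lemma \ref{lem:delta} (i). For large $s$ the pair is the cone of slope $u_0$, with $r = a$.
\end{proof}

\begin{proposition} \label{prop:blowup}
Theorem \ref{thm:surgery} holds for blow-ups.
\end{proposition}

\begin{proof}
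We treat the components of $B$ one at a time. We may assume that the isomorphism of the normal bundle with $P \times_{\mathsf H} \R^c$ is an isometry. Apply Proposition \ref{prop:cone} with the slope $u_0$ of Lemma \ref{lem:fiber}. Identify $F^\circ$ with the complement of $\{r > 2 r_1\}$ in $F \setminus \{o\}$, and choose a connection on $P$.

Let $g_\epsilon$ be the metric on $X = P \times_{\mathsf H} F^\circ$ for which $X \to (B, h)$ is a Riemannian submersion with fibers $(F^\circ, \epsilon^2 g_F)$ and with the horizontal spaces of the connection. Let $V_\epsilon$ be the function induced by $V_F$. In a local trivialization of $P$,
\[
g_\epsilon = h + \epsilon^2 \Big| d\xi + \sum_i K_i(y, \xi) \, dy^i \Big|^2_{g_F},
\]
where $\xi \in F^\circ$ and the $K_i(y, \cdot)$ are Killing fields that do not depend on $\epsilon$. After the substitution $y = y_0 + \epsilon Y$, the metrics $\epsilon^{-2} g_\epsilon$ converge smoothly to $h(y_0) + g_F$, locally uniformly in $y_0$.

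By Lemma \ref{lem:fiber}, $(g_\epsilon, V_\epsilon)$ is admissible for small $\epsilon$. The map $z = \epsilon \xi$ identifies the collar $\{r_1 \leq |\xi| \leq 2 r_1\}$ with $\mathcal A_\epsilon$. There $g_\epsilon$ is asymptotically conical and $V_\epsilon$ is a constant multiple of $r^\sigma$. Now apply Lemma \ref{lem:gluing}.
\end{proof}

\section{Proof that every remaining topology occurs} \label{sec:realization}

\begin{proposition} \label{prop:topology}
Let $n \geq 5$ and let $N$ satisfy (d) of Theorem \ref{thm:main}. Then $N$ is obtained from $\Sp^n$ by finitely many blow-ups and surgeries on spheres of dimensions $1 \leq b \leq n-3$.
\end{proposition}

\begin{proof}
We use spin bordism if $N$ is spin, and oriented bordism otherwise. If $N$ bounds, apply Lemma \ref{lem:handles} with $N_0 = \Sp^n$.

In general, Lemma \ref{lem:sections} shows that $N$ is bordant to a disjoint union $E$ of projective bundles with sections. Each of them has the form $P \times_{\mathsf H} F$. Let $T \subset E$ be the union of closed tubular neighborhoods of the sections, and let $X$ be the closure of $E \setminus T$. The components of $X$ have the form $P \times_{\mathsf H} F^\circ$.

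By surgeries on $0$-spheres and circles in the interior of $T$ that respect the orientation or spin structure, we turn $T$ into a connected, simply connected manifold $Z$ with the same boundary. If $N$ is not spin, we also take the connected sum of $Z$ with the non-trivial linear $\Sp^{n-2}$-bundle over $\Sp^2$. This bundle is simply connected, is not spin, and bounds. Put
\[
N_1 := Z \cup_{\partial T} (-T) \quad \text{ and } \quad N_2 := Z \cup_{\partial T} X.
\]
Each component of $T$ or $X$ is a bundle with simply connected fiber, and its boundary is a bundle with connected fiber over the same base. By van Kampen's theorem, $N_1$ and $N_2$ are simply connected.

The manifold $N_1$ is bordant to the double of $T$, so it bounds. It is not spin if $N$ is not. By Lemma \ref{lem:handles}, it is obtained from $\Sp^n$ by surgeries of the stated dimensions. The manifold $N_2$ is obtained from $N_1$ by blowing up the zero sections of $-T$. Finally, $N_2$ is bordant to $E$ and hence to $N$. By Lemma \ref{lem:handles} again, $N$ is obtained from $N_2$ by surgeries of the stated dimensions.
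\end{proof}

We start the construction from a spherically symmetric star without radial pressure, as in A. Einstein's model of a cluster \cite{Einstein:1939}.

\begin{lemma} \label{lem:star}
There is a static pair on $\R^n$ that satisfies the dominant and the strong energy condition, is admissible on $\{r \leq 1\}$, and is Schwarzschild with positive mass on $\{r \geq 2\}$.
\end{lemma}

\begin{proof}
Let $\mathfrak m_0(r)$ be smooth and non-decreasing, equal to $r^n$ for $r \leq 1$, and constant for $r \geq 2$. Put $\mathfrak m = \lambda \mathfrak m_0$ with $\lambda > 0$ small. Define
\[
g = \frac{dr^2}{1 - 2 \mathfrak m r^{2-n}} + r^2 g_{\Sp^{n-1}}, \qquad V = e^\varphi, \qquad r \frac{d\varphi}{dr} = \frac{(n-2) \mathfrak m}{r^{n-2} - 2 \mathfrak m}, \qquad \varphi(\infty) = 0.
\]
This pair is smooth at the origin and Schwarzschild for $r \geq 2$. By (\ref{eqn:eigenvalues}) with $m = n-1$, the energy density is $\mu = R/2 = (n-1) r^{1-n} \mathfrak m' \geq 0$, and the radial pressure vanishes.

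By the contracted Bianchi identity, the tangential pressure equals $\tau \mu$, where $\tau = \frac{r}{n-1} \frac{d \varphi}{dr}$. For small $\lambda$ we have that $0 \leq \tau < 1$. The eigenvalues of $Q$ are $\mu$ and $(1 + \tau) \mu$, and $S = (\frac{n-2}{n-1} + \tau) \mu$. Since $\mu > 0$ on $\{r \leq 1\}$, the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (b) implies (a). By Proposition \ref{prop:psc}, (a) implies (c). By the theorem of Lichnerowicz and Hitchin \cite{Hitchin:1974}, (c) implies (d).

Assume (d). Call a closed manifold \emph{realizable} if it has the form $\Omega \cup D^n$, where $\Omega$ carries an admissible pair that agrees near $\partial \Omega$ with the pair of Lemma \ref{lem:star} near $\{r = 1\}$, and where the disc is attached by these coordinates. The sphere is realizable. A closed submanifold of positive codimension in a realizable manifold can be moved off the disc by an ambient isotopy. By Theorem \ref{thm:surgery}, realizability is therefore preserved by the operations in Proposition \ref{prop:topology}. Hence $N$ is realizable.

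Let $M$ be the union of $\Omega$ and the region $\{r \geq 1\}$ of the star. It is asymptotically flat with compactification $N$. The spacetime $(\R \times M, -V^2 dt^2 + g)$ satisfies both energy conditions, and it is Schwarzschild for $r \geq 2$.

The metric $g$ is complete, and $V$ is bounded above and below by positive constants. Thus $V^{-2} g$ is complete, and $\{t = 0\}$ is a Cauchy hypersurface. Along a geodesic $(t, y)$, both $V^2 \dot t$ and $|\dot y|_g^2 - V^2 \dot t^2$ are constant. Hence $\dot t$ and $|\dot y|_g$ are bounded, and the geodesic is complete. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Part (i) holds because $KO_n = 0$ for $n = 5, 6, 7$. In the dimensions of (ii) there are homotopy spheres with $\alpha \neq 0$, cf.\ \cite{Hitchin:1974}. The complement of a point in such a sphere is diffeomorphic to $\R^n$, and Theorem \ref{thm:main} applies.

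Let $n = 4$. Connected sum with $\CP^2$ or $\overline{\CP^2}$ is a blow-up at a point, and connected sum with $\Sp^2 \times \Sp^2$ is a surgery on a small circle. The sums in (iii) are therefore realizable, and they satisfy (b) as above. Conversely, if $N$ satisfies (a), Proposition \ref{prop:psc} shows that $N$ is simply connected and has signature zero if it is spin. By the classification of indefinite forms and Donaldson's theorem \cite{Donaldson:1983}, its intersection form is that of one of these sums. Now apply Freedman's theorem \cite{Freedman:1982}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
A dominant pair has $R > 0$. Conversely, the round sphere with $V = 1$ is dominant, and positive scalar curvature implies (d). Apply Proposition \ref{prop:topology} and Theorem \ref{thm:surgery}.
\end{proof}

\appendix

\section{Two lemmas on bordism}

The first lemma is the bordism argument of Gromov and Lawson. We record that it requires no surgeries on $0$-spheres when both manifolds are simply connected.

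\begin{lemma}[Cf. \cite{Gromov-Lawson:1980}] \label{lem:handles}
Let $N_0$ and $N$ be closed, connected, simply connected manifolds of dimension $n \geq 5$. Suppose that they are spin bordant, or that they are oriented bordant and $N$ is not spin. Then $N$ is obtained from $N_0$ by surgeries on spheres of dimensions $1 \leq b \leq n-3$.
\end{lemma}

\begin{proof}
By interior surgeries we make the bordism $W$ connected and simply connected, and we kill the kernel of $w_2 : \pi_2(W) \to \Z_2$. In both cases $\pi_2(N) \to \pi_2(W)$ is then onto, so $H_i(W, N) = 0$ for $i \leq 2$. By duality, $H_i(W, N_0) = 0$ for $i \geq n-1$, and $H_{n-2}(W, N_0)$ is free. Also $H_i(W, N_0) = 0$ for $i \leq 1$.

Since $\dim W \geq 6$, Smale's theorem \cite[Section 6]{Smale:1962} gives a handle decomposition of $W$ relative to $N_0$ with only those handles that this homology requires. Their indices lie between $2$ and $n-2$.
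\end{proof}

We use the following two theorems. Every class in $\Omega_n^{SO}$, $n \geq 1$, is represented by a $\CP^2$-bundle over a closed oriented manifold with structure group $PU(3) \rtimes \Z_2$; this is \cite[Theorem 1.1]{Fuehring}. Every class in the kernel of $\alpha : \Omega_n^{\rm spin} \to KO_n$ is represented by an $\HP^2$-bundle over a closed spin manifold with structure group $PSp(3)$; this is due to Stolz \cite{Stolz:1992} and to M. Kreck and Stolz \cite{Kreck-Stolz:1993}, see also \cite[Theorem 3.3]{Rosenberg-Stolz:1995}.

\begin{lemma} \label{lem:sections}
Let $n \geq 5$. Every class in $\Omega_n^{SO}$ is represented by a disjoint union of bundles with fibers $\CP^j$, $j \geq 2$, and every class in $\ker \alpha \subset \Omega_n^{\rm spin}$ is represented by a disjoint union of bundles with fiber $\HP^2$, such that each bundle has a section and its structure group acts by isometries.
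\end{lemma}

\begin{proof}
In either case, the classes that can be so represented form a subgroup $\Gamma$. Let $x$ be a given class. It suffices to show that $3^i x \in \Gamma$ and $2^l x \in \Gamma$ for some $i, l \geq 0$.

Represent $x$ by a bundle $\pi : E \to B$ with fiber $\CP^2$ or $\HP^2$, as above. Both fibers have Euler characteristic $3$. The transfer of J. Becker and D. Gottlieb \cite{Becker-Gottlieb:1975} is a stable map $B_+ \to E_+$ whose composition with $\pi$ induces multiplication by $3$ on ordinary homology. By the Atiyah--Hirzebruch spectral sequence, this composition induces an automorphism of $\Omega_*(B) \otimes \Z[\frac13]$, in both oriented and spin bordism.

Hence $3^i [B, {\rm id}] = [B', \pi \circ f]$ for some $i$ and some map $f : B' \to E$. The pull-back of $E$ along $\pi \circ f$ has the section $f$, and its total space represents $3^i x$.

We turn to the powers of two. The ring $\Omega_*^{SO} \otimes \Z[\frac12]$ is generated by the spaces $\CP^{2k}$ and the Milnor hypersurfaces
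\[
\{ (z, w) \in \CP^i \times \CP^j : z_0 w_0 + \ldots + z_i w_i = 0 \}
\]
with $2 \leq i < j$ and $i + j$ odd; see \cite{Stong:1968}. Such a hypersurface is the projectivization of a Hermitian vector bundle of rank $j \geq 3$ over $\CP^i$, and it has the section $w = [0 : \ldots : 0 : 1]$. The product of any of these generators with a closed oriented manifold lies in $\Gamma$. This settles the oriented case.

In the spin case, let $\mathsf T \subset Sp(3)$ be the diagonal maximal torus. The map
\[
H_*(B \mathsf T; \Z[\tfrac12]) \to H_*(BPSp(3); \Z[\tfrac12])
\]
is onto. Indeed, $BSp(3) \to BPSp(3)$ is an isomorphism on $\Z[\frac12]$-homology, and $H^*(BSp(3); \Z)$ is a direct summand of $H^*(B\mathsf T; \Z)$, namely the symmetric polynomials in the squares of the generators.

These homology groups and $\Omega_*^{\rm spin} \otimes \Z[\frac12]$ are torsion-free and concentrated in even degrees. The Atiyah--Hirzebruch spectral sequences therefore collapse, and $\Omega_*^{\rm spin}(B \mathsf T) \to \Omega_*^{\rm spin}(BPSp(3))$ is onto after inverting $2$. Thus some $2^l x$ is represented by an $\HP^2$-bundle with structure group $\mathsf T$. This bundle has a section, because $\mathsf T$ fixes the point $[1:0:0]$.
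\end{proof}

\end{document}
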